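\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\card}{\textnormal{card}}

\title{Coarse embeddings, Poincar\'e inequalities and least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tessera's theorem that generalized expanders
are the only obstruction to coarse embeddability into a Hilbert
space. In the absence of Poincar\'e inequalities, one least squares
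problem produces the embedding of a finite subset, at all scales at
once. No separation or minimax theorem is invoked, and no series of
embeddings is formed. The proof covers arbitrary metric spaces and
all $p$-admissible sheaves of metrics.
\end{abstract}

\section{Introduction}

\subsection{Poincar\'e inequalities as obstructions}

A Lipschitz map from an expander graph to a Hilbert space keeps most
pairs of vertices at bounded distance, although most pairs are far
apart in the graph. Gromov \cite{G} observed that this rules out
coarse embeddings. Tessera \cite{T} proved a converse: every metric
space with no coarse embedding into a Hilbert space behaves in the
same way, provided that ``most pairs'' refers to suitable probability
measures. His theorem extends to other targets, such as $L^p$-spaces
and CAT(0) spaces. Ostrovskii \cite[Theorem~2.4]{O} independently
treated locally finite spaces and maps to $L^1$. Ordinary expanders
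do not suffice for such a converse, even in bounded geometry
\cite{AT}. For recent applications of the theorem, see \cite{LZZ}.

In this paper, we give a simpler proof of Tessera's theorem, in the
Hilbert case and in its two general forms (Theorems~3 and~13 and
Corollary~16 in the arXiv version of \cite{T}).

\subsection{Comparison with earlier proofs}

The proofs known to us share one plan. A series of embeddings, one
for each scale, reduces the problem to a single scale. A limit along
an ultrafilter reduces it to a finite set. A duality theorem then
provides the measure. In \cite{T}, this last step follows
\cite[Proposition~15.5.2]{M}: two cones are shown to meet only at
$0$, they are separated by the Hahn--Banach theorem, and the positive
and negative parts of the separating functional are compared by means
of test functions. See also \cite[Theorem~5.7.3]{NY} and
\cite[Section~3]{DGWZ}. In \cite{O}, the minimax theorem is applied
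to a finite net of Lipschitz maps.

We replace both the series of embeddings and the duality step by one
minimization. Suppose that the Poincar\'e inequalities fail. We write
down in advance the lower bound $\omega$ that the squared distances
should satisfy. On a finite set, we take the map whose shortfall $u$
with respect to $\omega$ has the least $\ell^2$-norm. Using $u$
itself as a measure on pairs gives $\|u\|^2\leq 0$, so there is no
shortfall. Compactness then takes us from finite sets to the whole
space. The complete argument is Section~\ref{ProofSection}.

Several ingredients are borrowed. The counting function $\omega$
appears in \cite[Section~4]{T}, as the lower bound for the series of
embeddings. The passage from finite subsets is standard, see
\cite[Proposition~3.2]{DGLY}. Differentiating at a nearest point is
the classical way to prove separation in Euclidean space, and sums of
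squared positive parts were used for matrix games by Brown and von
Neumann \cite{BN}. What we have not seen elsewhere is the use of this
device, on all scales together, to construct the coarse embedding.

\section{Statement of the result in the Hilbert case}

For a metric space $(X,d)$ and $r\geq 0$, let $\Delta_r(X)$ be the
set of pairs $(x,y)\in X^2$ with $d(x,y)\geq r$. By a {\it control
function} we mean a non-decreasing unbounded function $\R_+\to\R_+$.
A map $F$ between metric spaces is a {\it coarse embedding} if
$$\rho_-(d(x,y))\leq d(F(x),F(y))\leq\rho_+(d(x,y))$$
for some control functions $\rho_\pm$ and all $x,y$. For a sequence
of spaces, we ask that $\rho_\pm$ be the same for all the maps.
Hilbert spaces may have any dimension.

\begin{defn}[\cite{T}]
Finite metric spaces $X_n$ form a {\it sequence of generalized
expanders} if there are $K>0$, numbers $r_n\to\infty$ and symmetric
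probability measures $\mu_n$ on $\Delta_{r_n}(X_n)$ such that
\begin{equation}\label{expander}
\sum_{x,y}|F(x)-F(y)|^2\mu_n(x,y)\leq K^2
\end{equation}
whenever $F$ maps $X_n$ to a Hilbert space and $|F(x)-F(y)|\leq
d(x,y)$ on $\Delta_1(X_n)$.
\end{defn}

The easy half of the theorem comes, as in \cite{T}, from Schoenberg's
work \cite{S}. A single Gaussian kernel is enough.

\begin{prop}\label{easy}
No sequence of generalized expanders admits a coarse embedding into a
Hilbert space.
\end{prop}

\begin{proof}
Suppose that $(F_n)$ is such an embedding, with control functions
$\rho_\pm$. Choose $t>0$ with $Kt\rho_+(2K)\leq 1$. As $X_n$ is
finite, we may regard $F_n$ as a map to some $\R^m$. Let $\gamma$ be
the standard Gaussian measure on $\R^m$, and put
$G_n(x)=Ke^{it\langle\,\cdot\,,F_n(x)\rangle}\in L^2(\gamma)$. Then
$$|G_n(x)-G_n(y)|^2=2K^2\left(1-e^{-t^2|F_n(x)-F_n(y)|^2/2}\right).$$
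So $|G_n(x)-G_n(y)|\leq\min\{2K,\,Kt\rho_+(d(x,y))\}$, which is at
most $d(x,y)$ when $d(x,y)\geq 1$. Applying (\ref{expander}) to $G_n$
gives $2(1-e^{-t^2\rho_-(r_n)^2/2})\leq 1$, which is false for large
$n$.
\end{proof}

\begin{thm}[Tessera]\label{HilbertThm}
For a metric space $X$, the following are equivalent.
\begin{itemize}
\item[-] $X$ has no coarse embedding into a Hilbert space.
\item[-] Some sequence of generalized expanders coarsely embeds into
$X$.
\end{itemize}
\end{thm}

We deduce this from Theorem~\ref{MainThm} below.

\section{The general setting}

\subsection{Sheaves of metrics}

We use the vocabulary of \cite{T}. A {\it sheaf of metrics} $\F$ on
$X$ assigns to every $\Omega\subset X$ a set $\F(\Omega)$ of
pseudo-metrics on $\Omega$, and is stable under restriction. An
element $\sigma\in\F(X)$ is {\it coarse} if
$\rho_-(d)\leq\sigma\leq\rho_+(d)$ for some control functions
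$\rho_\pm$. For a class $\M$ of metric spaces, the sheaf of {\it
$\M$-metrics} consists of the functions $d(F(x),F(y))$, where $F$
maps $\Omega$ to a member of $\M$. Its coarse elements correspond to
the coarse embeddings of $X$ into members of $\M$.

\begin{defn}[\cite{T}]
Let $p>0$. The sheaf $\F$ is {\it $p$-admissible} if, for all
$\Omega\subset X$,
\begin{itemize}
\item[(i)] $\{\sigma^p:\sigma\in\F(\Omega)\}$ is a convex cone (in
particular, it contains $0$);
\item[(ii)] $\F(\Omega)$ is closed under pointwise limits;
\item[(iii)] a function on $\Omega^2$ lies in $\F(\Omega)$ as soon as
its restriction to $U^2$ lies in $\F(U)$ for every finite
$U\subset\Omega$.
\end{itemize}
\end{defn}

\begin{exe}\label{HilbertExample}
Hilbert metrics form a $2$-admissible sheaf. Indeed, by Schoenberg's
criterion (\cite{S}, \cite[Appendix~C.2]{BHV}), a symmetric function
$f:\Omega^2\to\R_+$ vanishing on the diagonal is the square of a
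Hilbert metric exactly when $\sum c_xc_yf(x,y)\leq 0$ for all
finitely supported real $(c_x)$ with $\sum c_x=0$. Each of these
conditions is a closed linear inequality involving finitely many
points.
\end{exe}

Fix a non-decreasing function $\rho:\R_+\to\R_+$. For a finite subset
$U\subset X$, put
$$C(U)=\{\sigma^p:\ \sigma\in\F(U),\ \sigma\leq\rho(d)\text{ on
}U^2\}.$$
We say that $U$ satisfies the {\it Poincar\'e inequality}
$P_\rho(K,r)$ if there is a symmetric probability measure $\mu$ on
$\Delta_r(U)$ such that
$$\E_\mu(\psi):=\sum_{x,y}\psi(x,y)\mu(x,y)\leq K^p,\quad\forall\psi\in C(U).$$

\begin{thm}[Tessera]\label{MainThm}
Let $\F$ be a $p$-admissible sheaf on a metric space $X$. For each
non-decreasing $\rho:\R_+\to\R_+$, exactly one of the following
holds.
\begin{itemize}
\item[(a)] There are $\sigma\in\F(X)$ and a control function $\rho_-$
with $\rho_-(d)\leq\sigma\leq\rho(d)$.
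\item[(b)] There is $K>0$ such that, for every $n\in\N$, some finite
subset of $X$ satisfies $P_\rho(K,n)$.
\end{itemize}
Hence $\F(X)$ has no coarse element if and only if (b) holds for
every such $\rho$.
\end{thm}

\begin{rem}
Two conventions here are taken from the proof in \cite{T}, rather
than from the printed statement: $\rho$ is monotone, and the bound
$\sigma\leq\rho(d)$ is imposed on all of $U^2$. One cannot impose it
on the support of $\mu$ alone. That would allow the Hilbert metric
equal to $\rho(n)$ on all pairs of distinct points, and (b) would
never hold for unbounded $\rho$.
\end{rem}

\subsection{Generalized expanders}

\begin{proof}[Proof of Theorem~\ref{HilbertThm}]
Coarse embeddings can be composed, so Proposition~\ref{easy} gives
one implication. Conversely, suppose that $X$ does not coarsely
embed. Let $Y\subset X$ be a maximal subset whose distinct points are
at distance at least $1$. Every point of $X$ is within distance $1$
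of $Y$, so $Y$ does not coarsely embed either. Apply
Theorem~\ref{MainThm} to the Hilbert metrics on $Y$, with $p=2$ and
$\rho(t)=t$. We obtain $K$ and finite sets $X_n\subset Y$ satisfying
$P_\rho(K,n)$. Since $\Delta_1(X_n)$ contains all pairs of distinct
points, these are generalized expanders.
\end{proof}

For other targets, the definition in \cite{T} asks for one sequence
of spaces that works for every upper bound $\rho_+$.

\begin{defn}
Finite metric spaces $X_n$ form a {\it sequence of $(\M,p)$-valued
generalized expanders} if, for every $\rho_+:\R_+\to\R_+$, there are
$K>0$, numbers $r_n\to\infty$ and symmetric probability measures
$\mu_n$ on\footnote{In \cite[Definition~15]{T}, the numbers $r_n$ are
introduced but the support is printed as $\Delta_n(X_n)$. We read
this as $\Delta_{r_n}(X_n)$, as in the Hilbert case.}
$\Delta_{r_n}(X_n)$ such that $\E_{\mu_n}(\sigma^p)\leq K^p$ for
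every $\M$-metric $\sigma$ on $X_n$ with $\sigma\leq\rho_+(d)$ on
$\Delta_1(X_n)$.
\end{defn}

\begin{cor}[Tessera]
Suppose that the sheaves of $\M$-metrics are $p$-admissible. A metric
space $X$ coarsely embeds into no member of $\M$ if and only if some
sequence of $(\M,p)$-valued generalized expanders coarsely embeds
into $X$.
\end{cor}

\begin{proof}
A coarse embedding of such a sequence into a member of $\M$ would
give $\rho_-(r_n)\leq K$ for all $n$, which is impossible. This
proves the ``if'' part.

For the converse, replace $d$ by the metric $\lceil d\rceil$, which
differs from it by less than $1$. Distances are now integers, so the
non-empty finite subsets of $X$ fall into countably many isometry
classes. List one representative of each, and let $X_n$ be the union
of the first $n$.

Given $\rho_+$, put $\rho(t)=\max\{\rho_+(k):k=0,1,\ldots,\lfloor
t\rfloor\}$, and take $K$ from Theorem~\ref{MainThm}(b). Let $r_n$ be
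the largest integer $r\leq n$ such that some subset of $X_n$
satisfies $P_\rho(K,r)$, and let $\mu_n$ be the corresponding
measure. (A single point satisfies $P_\rho(K,0)$.) For $\M$-metrics,
$P_\rho(K,r)$ depends only on the isometry class of the subset, so
$r_n\to\infty$. Finally, $\sigma\leq\rho_+(d)$ on $\Delta_1(X_n)$
implies $\sigma\leq\rho(d)$ on $X_n^2$, and hence
$\E_{\mu_n}(\sigma^p)\leq K^p$.
\end{proof}

\section{Proof of Theorem~\ref{MainThm}}\label{ProofSection}

If (a) and (b) both held, we would have $\rho_-(n)\leq K$ for all
$n$, which is impossible. So we assume that (b) fails, and prove (a).

For each $j\geq 1$, there is $r_j$ such that no finite subset of $X$
satisfies $P_\rho(2^{j/p},r_j)$. This stays true when $r_j$ is
increased, so we may take $r_j\geq j$. Define a control function
$\rho_-$ and a function $\omega$ on $X^2$ by
$$\rho_-(t)^p=\card\{j\geq 1:\ r_j\leq t\},\qquad\omega=\rho_-(d)^p.$$

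\medskip
\noindent{\bf Finite subsets.} Let $U\subset X$ be finite. By (i) and
(ii), $C(U)$ is a non-empty compact convex subset of $\ell^2(U^2)$.
Write $s_+=\max\{s,0\}$. Choose $\phi\in C(U)$ minimizing
$\|(\omega-\phi)_+\|^2$, and let
$$u=(\omega-\phi)_+,$$
a symmetric non-negative function on $U^2$. We show that $u=0$.

For $\psi\in C(U)$, the function
$t\mapsto\|(\omega-\phi-t(\psi-\phi))_+\|^2$ on $[0,1]$ is smallest
at $t=0$, where its derivative is $-2\langle u,\psi-\phi\rangle$.
Thus
\begin{equation}\label{optimal}
\langle u,\psi\rangle\leq\langle u,\phi\rangle,\quad\forall\psi\in C(U).
\end{equation}
Let $m_j$ be the sum of $u$ over $\Delta_{r_j}(U)$. If $m_j>0$, the
restriction of $u/m_j$ to $\Delta_{r_j}(U)$ is a symmetric
probability measure $\mu$. By the choice of $r_j$, some $\psi\in
C(U)$ has $\E_\mu(\psi)>2^j$, and so $\langle u,\psi\rangle\geq
2^jm_j$. By (\ref{optimal}),
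$$m_j\leq 2^{-j}\langle u,\phi\rangle,$$
which is also true if $m_j=0$. Summing over $j$, we get
$$\langle u,\omega\rangle=\sum_{j\geq 1}m_j\leq\langle u,\phi\rangle.$$
Therefore $\|u\|^2=\langle u,\omega-\phi\rangle\leq 0$. In other
words, $\phi\geq\omega$ on $U^2$.

\medskip
\noindent{\bf The whole space.} In the compact product
$\prod_{(x,y)\in X^2}[0,\rho(d(x,y))^p]$, let $Q_U$ be the closed set
of functions whose restriction to $U^2$ lies in $C(U)$ and is at
least $\omega$. It is non-empty, as it contains $\phi$ extended by
zero. Since $Q_{U\cup V}\subset Q_U\cap Q_V$, compactness gives a
function $f$ lying in every $Q_U$. By (iii), $\sigma=f^{1/p}$ belongs
to $\F(X)$, and it satisfies $\rho_-(d)\leq\sigma\leq\rho(d)$. \qed

\begin{thebibliography}{DGWZ}

\bibitem[AT]{AT} G.~Arzhantseva, R.~Tessera. Relative expanders.
{\it Geom. Funct. Anal.} 25 (2015), 317--341.

\bibitem[BHV]{BHV} B.~Bekka, P.~de la Harpe, A.~Valette. {\it
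Kazhdan's Property (T).} Cambridge University Press, 2008.

\bibitem[BN]{BN} G.~W.~Brown, J.~von Neumann. Solutions of games by
differential equations. In {\it Contributions to the Theory of Games
I}, Ann. of Math. Studies 24 (1950), 73--79.

\bibitem[DGWZ]{DGWZ} J.~Deng, L.~Guo, Q.~Wang, Y.~Zhang. Coarse
embeddings at infinity and generalized expanders at infinity.
arXiv:2206.11151.

\bibitem[DGLY]{DGLY} A.~N.~Dranishnikov, G.~Gong, V.~Lafforgue,
G.~Yu. Uniform embeddings into Hilbert space and a question of
Gromov. {\it Canad. Math. Bull.} 45 (2002), 60--70.

\bibitem[G]{G} M.~Gromov. Spaces and questions. {\it Geom. Funct.
Anal.} (2000), Special Volume, Part~I, 118--161.

\bibitem[LZZ]{LZZ} K.~Li, J.~Zhang, J.~Zhu. Characterisations for
coarse embeddability via quasi-locality and Schur multipliers.
arXiv:2610.21632.

\bibitem[M]{M} J.~Matou\v{s}ek. {\it Lectures on Discrete Geometry.}
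Springer, 2002.

\bibitem[NY]{NY} P.~W.~Nowak, G.~Yu. {\it Large Scale Geometry.}
European Mathematical Society, 2012.

\bibitem[O]{O} M.~I.~Ostrovskii. Coarse embeddability into Banach
spaces. {\it Topology Proc.} 33 (2009), 163--183. arXiv:0802.3666.

\bibitem[S]{S} I.~J.~Schoenberg. Metric spaces and positive definite
functions. {\it Trans. Amer. Math. Soc.} 44 (1938), 522--536.

\bibitem[T]{T} R.~Tessera. Coarse embeddings into a Hilbert space,
Haagerup Property and Poincar\'e inequalities. {\it J. Topol. Anal.}
1 (2009), 87--100. arXiv:0802.2541.

\end{thebibliography}

\end{document}
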